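\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy

\title{A short proof of the validity of the $F$-test
when fitting simple models to high-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a response $y=\vartheta+\theta'z+\epsilon$ that depends on $d$
random regressors, and a working model that retains only $p$ linear
combinations $x=M'z$ of them and is fitted to $n$ observations. Leeb and
Steinberger showed that the $F$-statistic of this misspecified model is
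asymptotically $F$-distributed, under the null hypothesis and near it,
uniformly in $\theta$ and for most orientations of the regressors, if $p$ is
proportional to $n$ and $n^2/\log d\to0$. We give a short, self-contained
proof of their theorem, by coupling the sample with one whose regressors are
Gaussian and independent of the errors. The proof needs only four moments and
no densities, and it allows $d$ to grow polynomially in $n$.
\end{abstract}

\section{Introduction}\label{introduction}

The $F$-test is routinely applied to regressions that contain only a small
fraction of the relevant variables. The omitted variables then become part of
the error, which is uncorrelated with the retained regressors but in general
depends on them. \citet[Theorem~4.1]{LS19} showed that the test is
nevertheless asymptotically valid, for most orientations of the regressors,
if the size $p$ of the working model is proportional to the sample size $n$
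and the total number $d$ of variables satisfies $n^2/\log d\to0$. We give a
short proof of this result. The same proof shows that $n^{14}(\log d)/d\to0$
is enough and that the distributional assumptions can be reduced to bounded
fourth moments; see Theorem~\ref{t1} and Remark~\ref{original}.

The $F$-test with a growing number of regressors is studied by \citet{WC13}
and \citet{St16}, among others, and a related test by \citet{ZC11}.
The only earlier proof of the theorem that we know of is the original one.
It starts from the result of \citet{SL18}, which extends \citet{HL93} and
\citet{Le13}, that conditional means are nearly linear and conditional
variances nearly constant given most low-dimensional projections. With this,
the errors are replaced by conditionally centered and homoskedastic ones.
These may still depend on the regressors, and the central limit theorem of
\citet{St16} is invoked to handle them. Most of the difficulty lies in these
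two cited results. Our proof uses neither, and it involves no conditional
moments and no limit theorem for general quadratic forms.

On a technical level, we replace the regressors rather than the errors.
For most orientations, each standardized regressor is a sum of independent
variables with uniformly small weights. One interpolation then shows that the
regressors are close to a Gaussian vector that is \emph{independent} of the
error, even if the error is far from Gaussian (Lemma~\ref{coupling}). For
such a design, the null distribution of the $F$-statistic is exactly $F$,
and a signal causes only a shift, up to negligible terms (Lemma~\ref{Fstat}).

The tools are known. Gaussian interpolation with approximate integration by
parts goes back to \citet{Sl62} and \citet{St72}; see \citet{Ro13}.
\citet{Pi22} and \citet{Tu23} use Stein's method, together with Malliavin
calculus, to compare one variable with a Gaussian that is independent of
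another, and Lemma~\ref{coupling} is an elementary result of this type.
Exactness of the $F$-test under a Gaussian design rests on the rotation
argument familiar from the multiple correlation coefficient \citep{Fi28}.
\citet{XFFXS26} state it in general form and prove Wasserstein stability
bounds under the null. Lemma~\ref{Fstat} is close in spirit to their bound in
terms of the design, which, however, assumes that design and errors are
independent. The perturbation bound that we use for projections is standard;
cf.\ \citet{We73}. Apart from textbook facts, the only result that we use
without proof is the Kantorovich--Rubinstein duality.

Sections~\ref{thetruemodel} and~\ref{theworkingmodel} set up the true model
and the working model. The theorem is stated in Section~\ref{mainresult} and
proved in the appendix.

\section{The true model}\label{thetruemodel}

As in \citet{LS19}, the data are generated by
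\begin{equation}\label{y}
y \;=\; \vartheta+\theta'z+\epsilon,
\qquad
z \;=\; \mu+\Sigma^{1/2}R\tilde z.
\end{equation}
Here $\vartheta\in\R$ and $\theta,\mu\in\R^d$ are arbitrary, $\Sigma^{1/2}$ is
the symmetric square root of a positive definite matrix $\Sigma$, and $R$ is a
non-random element of the orthogonal group $\mathcal O_d$. The components of
$\tilde z$ are independent, with mean zero and variance one. The error
$\epsilon$ is independent of $\tilde z$, with mean zero and variance
$\sigma^2\in(0,\infty)$. Our only further requirement on the distributions is
that, for a fixed constant $K\ge1$,
\begin{equation}\label{moments}
\max_{j\le d}\E[\tilde z_j^4]\le K
\qquad\text{and}\qquad
\E[(\epsilon/\sigma)^4]\le K.
\end{equation}

\section{The sub-model and the $F$-test}\label{theworkingmodel}

Let $M$ be a $d\times p$ matrix of rank $p<d$, and put $x=M'z$. The working
model is
\begin{equation}\label{workingmodel}
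y \;=\; \beta_0+\beta'x+e,
\end{equation}
where $\beta_0+\beta'x$ is the best linear predictor of $y$ given $x$ in mean
square. Its error variance and its signal-to-noise ratio are
$$
s^2=\E[e^2]\qquad\text{and}\qquad \Delta=\Var(\beta'x)/s^2.
$$
The hypothesis to be tested is $H_0:\beta=0$, that is, $\Delta=0$.

Stack $n>p+1$ i.i.d.\ copies of $(y,x)$ into a vector $Y$ and an $n\times p$
matrix $X$. Write $\iota=(1,\dots,1)'\in\R^n$, write $P_A$ for the orthogonal
projection on the column space of $A$, and abbreviate $q=n-p-1$. The
$F$-statistic for $H_0$ is
$$
\hat F_n \;=\;
\frac{\|(P_{[\iota,X]}-P_\iota)Y\|^2/p}{\|(I_n-P_{[\iota,X]})Y\|^2/q}
$$
if $[\iota,X]$ has full column rank and the denominator is positive, and
$\hat F_n=0$ otherwise. Throughout, $\|\cdot\|$ is the Euclidean norm of a
vector or the operator norm of a matrix.

\section{Main result}\label{mainresult}

Let $F_{p,q,\lambda}$ be the c.d.f.\ of the $F$-distribution with $p$ and $q$
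degrees of freedom and non-centrality parameter $\lambda$, let $\Phi$ be the
standard normal c.d.f., and let $\nu_d$ be the Haar probability measure on
$\mathcal O_d$. The matrix
\begin{equation}\label{B}
B \;=\; R'\Sigma^{1/2}M(M'\Sigma M)^{-1/2}
\end{equation}
has orthonormal columns. We admit those $R$ for which all of its entries are
small, namely those in the closed set
$$
\mathbb U \;=\; \mathbb U(M,\Sigma) \;=\;
\Big\{R\in\mathcal O_d:\ \max_{j,k}B_{jk}^2\le 6(\log d)/d\Big\}.
$$

\begin{theorem}\label{t1}
For all $p<d$, $M$ and $\Sigma$ as above, we have
$$
\nu_d(\mathbb U)\;\ge\;1-2/d.
$$
Moreover, fix $K\ge1$, $\rho\in(0,1)$, $\alpha\in[0,1]$ and a positive
sequence $g(n)\to0$. Let $\Xi_n$ be either
\begin{equation}\label{t1.1}
\sup_{t\in\R}\left|\P(\hat F_n\le t)-F_{p,n-p-1,n\Delta}(t)\right|
\end{equation}
or
\begin{equation}\label{t1.2}
\P\Big(\hat F_n>F^{-1}_{p,n-p-1,0}(\alpha)\Big)
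-\Phi\left(-\Phi^{-1}(\alpha)+\sqrt n\,\Delta\sqrt{\frac{1-p/n}{2p/n}}\right).
\end{equation}
If $n\to\infty$, $p/n\to\rho$ and $n^{14}(\log d)/d\to0$, then
$$
\sup|\Xi_n|\;\longrightarrow\;0,
$$
where the supremum extends over all $M$, $\vartheta$, $\theta$, $\mu$,
$\Sigma$, $R$ and all laws of $\tilde z$ and $\epsilon$ such that
\eqref{moments} holds, $\Delta<g(n)$ and $R\in\mathbb U(M,\Sigma)$.
\end{theorem}

\begin{remark}\normalfont\label{original}
Theorem~\ref{t1} contains Theorem~4.1 of \citet{LS19} in full. There, the
components of $\tilde z$ have densities bounded by $D$ and absolute moments up
to order $20$ bounded by $E$, and $\E|\epsilon/\sigma|^{8+\lambda}\le L$ for
some $\lambda>0$. These conditions give \eqref{moments} with
$K=\max\{1,E,L\}$. The first claim of that theorem is that
$\nu_d(\mathbb U)\to1$ as $p/\log d\to0$. This follows, uniformly in all
parameters, because $p/\log d\to0$ forces $d\to\infty$. The second claim is
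the convergence of $\Xi_n$ when $p/n\to\rho$ and $n^2/\log d\to0$, under
$\Delta<\gamma/\sqrt n$ or, more generally, under $\Delta<g(n)\to0$. This
follows because eventually $n^{14}(\log d)/d\le(\log d)^8/d$, which tends to
zero. In addition, our set $\mathbb U$ is explicit and does not depend on the
law of $\tilde z$.
\end{remark}

\begin{remark}\normalfont\label{rateofd}
On the basis of simulations, \citet[Section~5]{LS19} suggested that the
condition $n^2/\log d\to0$ may be unnecessary. Theorem~\ref{t1} confirms this,
since $d\ge n^{15}$ suffices. The exponent comes from crude estimates, chosen
to keep the proof short, and it does not account for the accuracy observed in
those simulations at moderate values of $d$.
\end{remark}

\begin{appendix}

\section{Proofs}

We first bound the size of $\mathbb U$. If $R$ has law $\nu_d$, then each
column of $B$ is uniform on the unit sphere of $\R^d$. Hence the odd moments of
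$B_{jk}$ vanish, and
$$
\E[B_{jk}^{2l}]=\frac{(2l-1)!!}{d(d+2)\cdots(d+2l-2)}\le\frac{(2l-1)!!}{d^l}.
$$
Therefore $\E[\exp(aB_{jk})]\le\exp(a^2/(2d))$ for all real $a$, which gives
$\P(|B_{jk}|>t)\le2\exp(-dt^2/2)$ for $t>0$. Taking $t^2=6(\log d)/d$ and
summing over the $dp\le d^2$ entries, we get $\nu_d(\mathbb U^c)\le2/d$. This
is the first claim of Theorem~\ref{t1}.

From now on $R$ is fixed, and we standardize the working model. Put
$\tilde\theta=R'\Sigma^{1/2}\theta$ and $w=B'\tilde z$. Then
$x-\E[x]=(M'\Sigma M)^{1/2}w$ and $y-\E[y]=\tilde\theta'\tilde z+\epsilon$, so
that $e=\tilde\theta'(I_d-BB')\tilde z+\epsilon$. With $c=B'\tilde\theta/s$ and
$v=(I_d-BB')\tilde\theta/s$, this reads
\begin{equation}\label{standard}
(y-\E[y])/s=c'w+u,\qquad u=e/s=v'\tilde z+\epsilon/s,
\end{equation}
where
$$
\|c\|^2=\Delta,\qquad B'v=0,\qquad \|v\|^2+\sigma^2/s^2=1.
$$
Thus $u$ is a linear combination of the independent standardized variables
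$\tilde z_1,\dots,\tilde z_d,\epsilon/\sigma$ whose squared weights sum to one.
Expanding the fourth power and using \eqref{moments}, we get
$\E[u^4]\le3+K$. Write $b_1',\dots,b_d'$ for the rows of $B$, and set
$\delta=\max_j\|b_j\|$.

\begin{lemma}\label{coupling}
Under \eqref{moments}, the vector $(w,u)$ can be realized jointly with a vector
$(\bar w,\bar u)$ such that $\bar w\sim N(0,I_p)$, $\bar u$ has the law of $u$,
$\bar w$ and $\bar u$ are independent, and
$$
\E\|(w,u)-(\bar w,\bar u)\|\;\le\;5(K\delta)^{1/3}(p+1)^{2/3}.
$$
\end{lemma}

\begin{proof}
For two laws on a Euclidean space with finite first moments, the minimum of
$\E\|T-\bar T\|$ over all couplings $(T,\bar T)$ is attained and equals the
supremum of $|\E h(T)-\E h(\bar T)|$ over all $1$-Lipschitz functions $h$. This
is the Kantorovich--Rubinstein duality \citep[Section~11.8]{Du02}. So we fix
such an $h$ on $\R^{p+1}$, take $\bar w\sim N(0,I_p)$ independent of
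$(\tilde z,\epsilon)$, and bound $|\E h(w,u)-\E h(\bar w,u)|$.

For $\tau>0$ and $N\sim N(0,I_{p+1})$, set $f(\cdot)=\E h(\cdot+\tau N)$. Then
$|f-h|\le\tau\sqrt{p+1}$, and $f$ is smooth with bounded derivatives of every
positive order. Write $\partial_a$ for the derivative along a vector $a$.
The derivative $\partial_bh$ exists almost everywhere and is bounded by
$\|b\|$. Letting two further derivatives fall on the Gaussian density, we get
\begin{equation}\label{third}
|\partial_a^2\partial_bf(\cdot)|
=\tau^{-2}\Big|\E\big[((a'N)^2-\|a\|^2)\,\partial_bh(\cdot+\tau N)\big]\Big|
\le2\tau^{-2}\|a\|^2\|b\|.
\end{equation}

We interpolate the regressors and leave the error as it is:
$$
T_t=(w\cos t+\bar w\sin t,\ u),\qquad 0\le t\le\pi/2.
$$
The vector $T_t$ is affine in $\tilde z_j$, with slope $a_j=(b_j\cos t,\ v_j)$,
and $\sum_j\|a_j\|^2\le p+1$. When used as a direction, a vector in $\R^p$ is
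extended by a zero in the last coordinate. Let $\Lambda$ be the Laplacian in
the first $p$ coordinates. Since $\sum_jb_jb_j'=I_p$ and
$\sum_jv_jb_j=B'v=0$, the mixed derivatives cancel in
$$
\sum_j\partial_{a_j}\partial_{b_j}f=\cos t\;\Lambda f.
$$
Gaussian integration by parts gives
$\E[\partial_{\bar w}f(T_t)]=\sin t\;\E[\Lambda f(T_t)]$. As
$w=\sum_j\tilde z_jb_j$, it follows that
\begin{align}
\frac{d}{dt}\E f(T_t)
&=\cos t\;\E[\partial_{\bar w}f(T_t)]
 -\sin t\sum_j\E[\tilde z_j\,\partial_{b_j}f(T_t)]\notag\\
&=\sin t\sum_j\E\big[\partial_{a_j}\partial_{b_j}f(T_t)
 -\tilde z_j\,\partial_{b_j}f(T_t)\big].\label{derivative}
\end{align}

Now let $\phi:\R\to\R$ have a bounded second derivative. Expand $\phi$ and
$\phi'$ at zero. The terms in $\phi(0)$ and $\phi'(0)$ drop out, because
$\tilde z_j$ has mean zero and variance one, and so
$$
\big|\E[\phi'(\tilde z_j)-\tilde z_j\phi(\tilde z_j)]\big|
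\le\big(\E|\tilde z_j|+\tfrac12\E|\tilde z_j|^3\big)\sup|\phi''|
\le\tfrac32K\sup|\phi''|.
$$
Apply this to $\partial_{b_j}f(T_t)$ as a function of $\tilde z_j$, with all
other variables held fixed. By \eqref{third}, the $j$-th summand in
\eqref{derivative} is at most $3K\delta\|a_j\|^2/\tau^2$ in absolute value.
Summing over $j$ and integrating over $t$, we obtain
$$
|\E h(w,u)-\E h(\bar w,u)|\le2\tau\sqrt{p+1}+3K\delta(p+1)/\tau^2.
$$
The choice $\tau=(K\delta)^{1/3}(p+1)^{1/6}$ completes the proof.
\end{proof}

In what follows, all parameters may depend on $n$, and $p/n\to\rho\in(0,1)$.
Put $\omega_n^2=2/p+2/q$, so that $\omega_n$ is of exact order $n^{-1/2}$. If
$F_n^\circ$ has c.d.f.\ $F_{p,q,0}$, then the central limit theorem for the two
independent chi-square variables that define this law gives
\begin{equation}\label{central}
(F_n^\circ-1)/\omega_n\;\xrightarrow{\;w\;}\;N(0,1).
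\end{equation}

\begin{lemma}\label{Fstat}
Assume \eqref{moments}, $p/n\to\rho\in(0,1)$, $\Delta\to0$ and
$n^{13}\delta^2\to0$. Then $\hat F_n$ can be realized jointly with a random
variable $F_n^\circ$ that has c.d.f.\ $F_{p,q,0}$, in such a way that
\begin{equation}\label{expansion}
\hat F_n=F_n^\circ+n\Delta/p+o_\P(n^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ independent copies $(w_i,u_i,\bar w_i,\bar u_i)$ of the coupling in
Lemma~\ref{coupling}. To remove the intercept, fix an $(n-1)\times n$ matrix
$H$ whose rows form an orthonormal basis of $\iota^\perp$. Put
$W=H(w_1,\dots,w_n)'$ and $U=H(u_1,\dots,u_n)'$, define $\bar W$ and $\bar U$
likewise, and write $P=P_W$ and $\bar P=P_{\bar W}$. By \eqref{standard}, we
have $HX=W(M'\Sigma M)^{1/2}$ and $HY=s(Wc+U)$. Hence
\begin{equation}\label{ratio}
\hat F_n=\frac{\|Wc+PU\|^2/p}{\|U-PU\|^2/q}
\end{equation}
whenever $W$ has rank $p$ and the denominator is positive. We will see that
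both conditions hold with probability tending to one. By Lemma~\ref{coupling},
\begin{equation}\label{close}
\|W-\bar W\|+\|U-\bar U\|=O_\P(n^{5/3}\delta^{1/3})=o_\P(n^{-1/2}).
\end{equation}

Consider the Gaussian sample first. The matrix $\bar W$ has i.i.d.\ standard
normal entries and is independent of $\bar U$. Since $\E[u^4]\le3+K$,
Chebyshev's inequality gives
$$
\|\bar U\|^2=\sum_i\bar u_i^2-\frac1n\Big(\sum_i\bar u_i\Big)^2
=n+O_\P(\sqrt n).
$$
Set $S_1=\|\bar P\bar U\|^2$, $S_2=\|\bar U-\bar P\bar U\|^2$ and
$F_n^\circ=(S_1/p)/(S_2/q)$. [On the event $\bar U=0$, whose probability tends
to zero, define $F_n^\circ$ with a fixed unit vector in place of $\bar U$.]
This ratio is unchanged if $\bar U$ is rescaled, or if $\bar W$ and $\bar U$
are rotated together, and the law of $\bar W$ is rotation invariant. So the
conditional law of $F_n^\circ$ given $\bar U$ does not depend on $\bar U$. It
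is therefore the same as for a standard Gaussian $\bar U$, namely $F_{p,q,0}$.
By \eqref{central}, we then have
\begin{equation}\label{S2}
S_2/q=\|\bar U\|^2/(q+pF_n^\circ)=1+O_\P(n^{-1/2})
\end{equation}
outside the event $\bar U=0$. Moreover, $\|\bar Wc\|^2$ is distributed as
$\Delta\chi^2_{n-1}$, and $\E[(\bar U'\bar Wc)^2]=(n-1)\Delta$. As
$\Delta\to0$, this gives
\begin{equation}\label{S1}
\|\bar Wc+\bar P\bar U\|^2=\|\bar Wc\|^2+2\bar U'\bar Wc+S_1
=n\Delta+S_1+o_\P(\sqrt n).
\end{equation}

It remains to return to the actual sample. Each diagonal entry of
$(\bar W'\bar W)^{-1}$ is the reciprocal of a $\chi^2_{q+1}$-variable, so
$\E\trace(\bar W'\bar W)^{-1}=p/(q-1)=O(1)$. The pseudo-inverse of $\bar W$
thus satisfies $\|\bar W^+\|=O_\P(1)$. The smallest singular values of $W$ and
$\bar W$ differ by at most $\|W-\bar W\|$. Hence, by \eqref{close}, $W$ has rank
$p$ with probability tending to one, and $\|W^+\|=O_\P(1)$. From
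$P-\bar P=P(I-\bar P)-(I-P)\bar P$, the identity
$(I-P)\bar P=(I-P)(\bar W-W)\bar W^+$, and the same identity with the two
samples interchanged, we get
$$
\|P-\bar P\|\le\|W-\bar W\|\,\big(\|W^+\|+\|\bar W^+\|\big)=o_\P(n^{-1/2}).
$$
Consequently, the vectors $Wc$, $U$ and $PU$ are within $o_\P(1)$ of
$\bar Wc$, $\bar U$ and $\bar P\bar U$, respectively, and the latter have norms
of order $O_\P(\sqrt n)$. Replacing the former by the latter changes the two
squared norms in \eqref{ratio} by $o_\P(\sqrt n)$. In view of \eqref{S2} and
\eqref{S1}, the denominator in \eqref{ratio} tends to one in probability, and
$$
\hat F_n=\frac{S_1/p+n\Delta/p+o_\P(n^{-1/2})}{S_2/q+o_\P(n^{-1/2})}.
$$
Now \eqref{expansion} follows from \eqref{S2} and $n\Delta/p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The bound on $\nu_d(\mathbb U)$ was proved at the start of the appendix. For
the second claim, it suffices to show that $\Xi_n\to0$ along an arbitrary
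sequence of parameters admitted in the supremum. Along such a sequence,
$\Delta\to0$, and $R\in\mathbb U$ gives
$n^{13}\delta^2\le6n^{14}(\log d)/d\to0$. So Lemma~\ref{Fstat} applies.

The non-central $F$-distribution has an expansion of the same form. Indeed,
$F_{p,q,n\Delta}$ is the c.d.f.\ of
$$
F_n^\ast=\frac{(\|\xi\|^2+2\sqrt{n\Delta}\,\xi_1+n\Delta)/p}{\chi_q^2/q}
=\frac{\|\xi\|^2/p}{\chi^2_q/q}+\frac{n\Delta}{p}+o_\P(n^{-1/2}),
$$
where $\xi\sim N(0,I_p)$ is independent of $\chi^2_q$. By \eqref{central}, both
$(\hat F_n-1-n\Delta/p)/\omega_n$ and $(F_n^\ast-1-n\Delta/p)/\omega_n$
converge weakly to $N(0,1)$. Since $\Phi$ is continuous, their c.d.f.s converge
to $\Phi$ uniformly. Hence \eqref{t1.1} tends to zero.

For \eqref{t1.2}, write $t_n=F^{-1}_{p,q,0}(\alpha)$ and
$\kappa_n=\sqrt n\,\Delta\sqrt{(1-p/n)/(2p/n)}$. If $0<\alpha<1$, then
$(t_n-1)/\omega_n\to\Phi^{-1}(\alpha)$ by \eqref{central}. Also,
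$n\Delta/(p\omega_n)=(1+o(1))\kappa_n$. The uniform convergence just obtained
gives
$$
\P(\hat F_n>t_n)=\Phi\big(-\Phi^{-1}(\alpha)+o(1)+(1+o(1))\kappa_n\big)+o(1).
$$
So the two terms in \eqref{t1.2} have the same limit along every subsequence on
which $\kappa_n$ converges in $[0,\infty]$, and their difference tends to zero.
If $\alpha=1$, both terms are zero. If $\alpha=0$, the second term is one, and
the first is at least $\P(\hat F_n>0)$, which tends to one because
\eqref{t1.1} tends to zero.
\end{proof}

\begin{remark}\normalfont\label{zerovariance}
The assumption $\sigma^2>0$ enters only through $s^2>0$ and the bound on
$\epsilon/\sigma$ in \eqref{moments}. Theorem~\ref{t1} therefore also holds for
$\epsilon=0$, with that bound omitted, as long as $s^2>0$.
\end{remark}

\end{appendix}

\begin{thebibliography}{99}

\bibitem[Dudley(2002)]{Du02}
R.~M. Dudley.
\emph{Real Analysis and Probability}.
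Cambridge University Press, 2002.

\bibitem[Fisher(1928)]{Fi28}
R.~A. Fisher.
The general sampling distribution of the multiple correlation coefficient.
\emph{Proc. Roy. Soc. London Ser. A}, 121:654--673, 1928.

\bibitem[Hall and Li(1993)]{HL93}
P.~Hall and K.-C. Li.
On almost linearity of low dimensional projections from high dimensional data.
\emph{Ann. Statist.}, 21:867--889, 1993.

\bibitem[Leeb(2013)]{Le13}
H.~Leeb.
On the conditional distributions of low-dimensional projections from
high-dimensional data.
\emph{Ann. Statist.}, 41:464--483, 2013.

\bibitem[Leeb and Steinberger(2019)]{LS19}
H.~Leeb and L.~Steinberger.
Statistical inference with $F$-statistics when fitting simple models to
high-dimensional data.
arXiv:1902.04304, 2019.

\bibitem[Pimentel(2022)]{Pi22}
L.~P.~R. Pimentel.
Integration by parts and the KPZ two-point function.
\emph{Ann. Probab.}, 50:1755--1780, 2022.

\bibitem[R\"ollin(2013)]{Ro13}
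A.~R\"ollin.
Stein's method in high dimensions with applications.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:529--549, 2013.

\bibitem[Slepian(1962)]{Sl62}
D.~Slepian.
The one-sided barrier problem for Gaussian noise.
\emph{Bell System Tech. J.}, 41:463--501, 1962.

\bibitem[Stein(1972)]{St72}
C.~Stein.
A bound for the error in the normal approximation to the distribution of a sum
of dependent random variables.
In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~II,
pages 583--602, 1972.

\bibitem[Steinberger(2016)]{St16}
L.~Steinberger.
The relative effects of dimensionality and multiplicity of hypotheses on the
$F$-test in linear regression.
\emph{Electron. J. Stat.}, 10:2584--2640, 2016.

\bibitem[Steinberger and Leeb(2018)]{SL18}
L.~Steinberger and H.~Leeb.
On conditional moments of high-dimensional random vectors given
lower-dimensional projections.
\emph{Bernoulli}, 24:565--591, 2018.

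\bibitem[Tudor(2023)]{Tu23}
C.~A. Tudor.
Multidimensional Stein method and quantitative asymptotic independence.
arXiv:2302.09946, 2023.

\bibitem[Wang and Cui(2013)]{WC13}
S.~Wang and H.~Cui.
Generalized $F$ test for high dimensional linear regression coefficients.
\emph{J. Multivariate Anal.}, 117:134--149, 2013.

\bibitem[Wedin(1973)]{We73}
P.-\AA. Wedin.
Perturbation theory for pseudo-inverses.
\emph{BIT}, 13:217--232, 1973.

\bibitem[Xia et~al.(2026)]{XFFXS26}
L.~Xia, O.~Y. Feng, Y.~Feng, M.~Xu and R.~J. Samworth.
Is the regression $F$-test doubly robust?
arXiv:2609.39905, 2026.

\bibitem[Zhong and Chen(2011)]{ZC11}
P.-S. Zhong and S.~X. Chen.
Tests for high-dimensional regression coefficients with factorial designs.
\emph{J. Amer. Statist. Assoc.}, 106:260--274, 2011.

\end{thebibliography}

\end{document}
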